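\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\ds}{\mathrm{ds}}
\newcommand{\depth}{\mathrm{depth}}
\DeclareMathOperator{\cf}{cf}

\title{Big Ramsey spectra of scattered chains\\ of arbitrary cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A countable scattered chain is known to have finite big Ramsey spectrum exactly when its Hausdorff rank is finite. We extend this characterization to all cardinalities. For colorings with fewer than $\kappa$ colors, a scattered chain of infinite cardinality $\kappa$ has finite spectrum if and only if $\kappa$ has finite spectrum, the chain has finite rank, and no smaller cardinal is essential in it. Assuming $V=L$, we determine all $\sigma$-scattered chains with finite spectrum for every uncountable bound on the number of colors, and all such chains of finite rank for finite colorings. For finite colorings of uncountable chains, finite rank is no longer necessary: every scattered chain embeds into a scattered chain of infinite rank whose spectrum is a fixed sequence of integers $(1,9,249,\ldots)$.

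\bigskip
\noindent\textbf{AMS Subj.\ Classification (2020): 05D10, 03E02, 06A05}
\end{abstract}

\section{Introduction}

By Ramsey's theorem \cite{Ramsey}, every finite coloring of the $n$-element subsets of $\omega$ is constant on a copy of $\omega$. Few other chains have this property, but in many of them the number of colors can be reduced to a bound that depends only on $n$.

For a chain $C$ and an infinite cardinal $\theta$, let $T_\theta(n,C)$ be the least $t\in\NN$ such that every coloring of $\binom Cn$ with fewer than $\theta$ colors takes at most $t$ values on $\binom{C'}n$ for some copy $C'\subseteq C$ of $C$. If there is no such $t$, let $T_\theta(n,C)=\infty$. The sequence
$$
\spec_\theta(C)=(T_\theta(1,C),T_\theta(2,C),T_\theta(3,C),\ldots)
$$
is called \emph{finite} if all its terms are. For $\theta=\omega$ we drop the subscript and obtain the \emph{big Ramsey degrees} of \cite{KPT} and the \emph{big Ramsey spectrum} of \cite{M}. For uncountable chains it is also customary to take $\theta=|C|$, as in \cite{DLM}. The two conventions agree on countable chains, and we shall treat both.

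The spectrum of $\QQ$, and hence of every countable non-scattered chain, is finite by results of Galvin and Laver (see \cite{EH}), and was computed by Devlin \cite{Devlin}. Laver \cite{Laver73} proved that $T(1,S)<\infty$ for every scattered chain $S$, of any cardinality. Ma\v sulovi\'c and \v Sobot \cite{MS} showed that a countable ordinal has finite spectrum precisely when it is smaller than $\omega^\omega$, and Boyland, Gasarch, Hurtig and Rust \cite{BGHR} computed these spectra. The general result for countable scattered chains is the following.

\begin{THM}[Ma\v sulovi\'c \cite{M}; Dasilva Barbosa, Ma\v sulovi\'c, Nenadov \cite{DMN}]\label{thm.countable}
A countable scattered chain has finite big Ramsey spectrum if and only if it has finite Hausdorff rank.
\end{THM}

Necessity was proved in \cite{M}, and so was sufficiency for chains with bounded finite sums. That restriction was lifted in \cite{DMN}.

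Our aim is to remove countability from Theorem~\ref{thm.countable}. We say that a scattered chain has \emph{finite rank} if it is reached after finitely many steps of Laver's hierarchy (see Section~\ref{sec.prelim}). For countable chains this means finite Hausdorff rank. In the uncountable case the cardinals from which the chain is built matter as well. Call an infinite cardinal $\lambda$ \emph{essential} in $C$ if there is a map $f:C\to\lambda$ such that $|f(C')|=\lambda$ for every copy $C'\subseteq C$ of $C$. Our first result is a theorem of ZFC, and for $\kappa=\omega$ it is Theorem~\ref{thm.countable}.

\begin{THM}\label{thm.A}
Let $S$ be a scattered chain of infinite cardinality $\kappa$. Then $\spec_\kappa(S)$ is finite if and only if $\spec_\kappa(\kappa)$ is finite, $S$ has finite rank, and $\kappa$ is the only essential cardinal of $S$.
\end{THM}

With fewer colors, several cardinals may be essential and they may be singular. Throughout the paper $\omega$ counts as a weakly compact strong limit cardinal. Call $\lambda$ \emph{$\theta$-admissible} if it is a strong limit cardinal and $\cf\lambda$ is a weakly compact cardinal with $\cf\lambda\ge\theta$. The statement
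\begin{itemize}
\item[(H)] every infinite cardinal $\lambda$ with $T(2,\lambda)<\infty$ is $\omega$-admissible
\end{itemize}
follows from $V=L$ (see Section~\ref{sec.prelim}). A chain is \emph{$\sigma$-scattered} if it is a union of countably many scattered subchains. In Section~\ref{sec.diagrams} we introduce \emph{diagrams}, which are finite sequences of finite trees labelled by cardinals. A diagram $\Delta$ encodes a chain $\|\Delta\|$ and involves a finite set of cardinals $\Lambda(\Delta)$.

\begin{THM}\label{thm.B}
Let $\theta$ be an infinite cardinal and $S$ a nonempty $\sigma$-scattered chain. If $\theta=\omega$, assume that $S$ is scattered of finite rank. Consider the statements:
\begin{itemize}
\item[$(a)$] every essential cardinal of $S$ is $\theta$-admissible;
\item[$(b)$] $S$ is biembeddable with $\|\Delta\|$ for a diagram $\Delta$ such that all members of $\Lambda(\Delta)$ are $\theta$-admissible;
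\item[$(c)$] $\spec_\theta(S)$ is finite;
\item[$(d)$] $T_\theta(2,S)<\infty$.
\end{itemize}
Then $(a)\Rightarrow(b)\Rightarrow(c)\Rightarrow(d)$. If \textup{(H)} holds, the four statements are equivalent.
\end{THM}

The hypothesis (H) cannot be weakened, since it follows from $(d)\Rightarrow(a)$ applied to cardinals with $\theta=\omega$.

For finite colorings, Theorem~\ref{thm.B} extends the positive half of Theorem~\ref{thm.countable} to all cardinalities. The negative half does not extend, as our last result shows in ZFC.

\begin{THM}\label{thm.C}
There is a sequence of integers $(t_1,t_2,t_3,\ldots)=(1,9,249,\ldots)$ such that every scattered chain embeds into a scattered chain $U$ of infinite rank with $\spec(U)=(t_1,t_2,t_3,\ldots)$. There is also a scattered chain of infinite rank and cardinality $\beth_\omega$ whose big Ramsey spectrum is finite.
\end{THM}

Section~\ref{sec.prelim} collects notation and basic facts about rank and essential cardinals. Section~\ref{sec.diagrams} contains the main structural result: every chain of finite rank is encoded by a diagram all of whose cardinals are essential. In the countable case a finite description exists because there are only finitely many indecomposable types of each finite rank \cite{DMN}. In general there is a proper class of them, so a different argument is needed. In Section~\ref{sec.finite} we prove Theorems~\ref{thm.A} and~\ref{thm.B}. There we follow the strategy of \cite{M} and reduce the problem to a product Ramsey theorem, which now comes from the canonization lemma of Erd\H os, Hajnal and Rado. In Section~\ref{sec.infinite} we derive Theorem~\ref{thm.C} from a partition theorem of Gruenhut and Shelah, and state the case that remains open.

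\section{Preliminaries}\label{sec.prelim}

We write $A\hookrightarrow B$ if the chain $A$ embeds into $B$, and $A\equiv B$ if each embeds into the other. The reverse of $A$ is $A^*$, and $A$ is \emph{scattered} if $\QQ\not\hookrightarrow A$. If $A\equiv B$ then $A$ and $B$ have the same spectra and the same essential cardinals. The cardinality of an infinite chain is always essential in it.

\begin{LEM}\label{lem.ess}
Let $\lambda$ be essential in $C$ and let $n\in\NN$.

$(a)$ $\cf\lambda$ is essential in $C$.

$(b)$ $T_\theta(n,\lambda)\le T_\theta(n,C)$.

$(c)$ If $T_\theta(n,C)<\infty$ then $\cf\lambda\ge\theta$.
\end{LEM}
\begin{proof}
Let $f:C\to\lambda$ witness that $\lambda$ is essential.

$(a)$ Cut $\lambda$ into $\cf\lambda$ consecutive bounded intervals and let $f'(x)$ be the index of the interval that contains $f(x)$. Every subset of $\lambda$ of cardinality $\lambda$ meets $\cf\lambda$ of the intervals.

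$(b)$ Given a coloring $\chi$ of $\binom\lambda n$, color $X\in\binom Cn$ by $\chi(f(X))$ if $f$ is injective on $X$, and by a fixed color otherwise. For every copy $C'$ the set $f(C')$ is a copy of $\lambda$, and all its colors occur on $C'$.

$(c)$ The coloring $X\mapsto f'(\min X)$ takes $\cf\lambda$ values on every copy.
\end{proof}

Assume $V=L$. If $\kappa$ is regular and not weakly compact, there is a coloring $\binom\kappa2\to\kappa$ which takes all values on every subset of cardinality $\kappa$ \cite{Jensen,Shore}, whence $T(2,\kappa)=\infty$. So if $T(2,\lambda)<\infty$ then $\cf\lambda$ is weakly compact by Lemma~\ref{lem.ess}. In particular $\lambda$ is a limit cardinal, and it is a strong limit by GCH. Thus $V=L$ implies (H).

Let $\kappa$ be an infinite regular cardinal. A sum $\sum_{\alpha\in\kappa}A_\alpha$ or $\sum_{\alpha\in\kappa^*}A_\alpha$ is \emph{unbounded} if every summand embeds into $\kappa$ of the summands. Let $\calL_0=\{1\}$, and for $\gamma>0$ let $\calL_\gamma$ consist of all unbounded sums of members of $\bigcup_{\beta<\gamma}\calL_\beta$.

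\begin{THM}[Laver \cite{Laver71,Laver73}]\label{thm.laver}
Every nonempty scattered chain is biembeddable with a finite sum of members of $\bigcup_\gamma\calL_\gamma$.
\end{THM}

A scattered chain has \emph{finite rank} if these summands can be chosen from $\bigcup_{\gamma<\omega}\calL_\gamma$, and \emph{infinite rank} otherwise. A countable scattered chain has finite rank if and only if its Hausdorff rank is finite (see \cite[Section~5]{M} and \cite{DMN}).

In a rooted tree the root has depth $0$, and every node counts as its own ancestor and descendant. The \emph{meet} of a set of nodes is their deepest common ancestor. For $h<\omega$, an \emph{$h$-forest} is a finite nonempty sequence $F$ of rooted trees such that:
\begin{itemize}
\item every branch ends in a leaf of depth $h$;
\item every inner node $x$ has a \emph{sign}, $+$ or $-$, and a \emph{size} $\kappa(x)$, which is $1$ or an infinite regular cardinal;
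\item every inner node $x$ has at most $\kappa(x)$ children.
\end{itemize}
For a leaf $x$ put $\|x\|=1$. For an inner node $x$ let $\|x\|$ be a sum, indexed by $\kappa(x)$ or $\kappa(x)^*$ according to the sign, of the chains $\|x'\|$ for the children $x'$ of $x$, each repeated $\kappa(x)$ times. Let $\|F\|$ be the sum of the chains encoded by the roots. Since sizes are regular, we have:
\begin{itemize}
\item[$(*)$] Let $A$ be a sum indexed by an ordinal $\le\kappa(x)$, reversed if $x$ has sign $-$. If every summand embeds into $\|x'\|$ for some child $x'$ of $x$, then $A\hookrightarrow\|x\|$.
\end{itemize}
In particular, $\|F\|$ is well defined up to $\equiv$. Branches can be prolonged by nodes of size $1$, so a nonempty chain $S$ has finite rank if and only if $S\equiv\|F\|$ for some $h$-forest $F$.

The coloring in the next lemma is the one behind the Milner--Rado paradox \cite{MR}.

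\begin{LEM}\label{lem.omega}
Let $S$ be a nonempty $\sigma$-scattered chain in which $\omega$ is not essential. Then $S$ is scattered and has finite rank.
\end{LEM}
\begin{proof}
Partition $S$ into countably many scattered sets. Some copy of $S$ meets only finitely many of them, so $S$ is scattered. By Theorem~\ref{thm.laver} we may assume that $S$ is the set of leaves of finitely many well-founded trees whose inner nodes represent unbounded sums. Applying the assumption to the depth function, we find an $h$ and a copy of $S$ which consists of leaves of depth at most $h$. Cut the trees at depth $h$ and prolong the shorter branches to obtain an $h$-forest $F$. The copy embeds into $\|F\|$ by $(*)$. Since the original sums are unbounded, induction from the leaves of $F$ gives $\|F\|\hookrightarrow S$.
\end{proof}

\section{Diagrams}\label{sec.diagrams}

A \emph{diagram} $\Delta$ is a finite nonempty sequence of finite rooted trees with all leaves at the same depth. To keep them apart from the nodes of forests, we call its elements \emph{vertices}. Each inner vertex $u$ has a sign and a cardinal $\lambda(u)$, and is of one of two kinds:
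\begin{itemize}
\item $u$ is \emph{fixed}: either $\lambda(u)$ is an infinite regular cardinal, or $\lambda(u)=1$ and $u$ has exactly one child;
\item $u$ is \emph{growing}: $\lambda(u)$ is an uncountable limit cardinal, and $u$ has a designated proper ancestor $b(u)$, its \emph{binder}, such that $\cf\lambda(u)\le\lambda(b(u))$, with strict inequality if $b(u)$ is growing.
\end{itemize}
Let $\Lambda(\Delta)$ consist of the infinite cardinals $\lambda(u)$ and their cofinalities.

A growing vertex stands for a sum whose length tends to $\lambda(u)$ as one moves along the sum represented by its binder. For example,
$$
\sum_{m\in\omega}\sum_{n\in\omega^*}\beth_n^+\qquad\text{and}\qquad\sum_{m\in\omega}\sum_{n\in\omega^*}\beth_m^+
$$
will be encoded, up to $\equiv$, by diagrams that differ only in the choice of the binder.

For each growing $u$ fix a strictly increasing sequence $(\kappa^u_\xi)_{\xi<\cf\lambda(u)}$ of infinite regular cardinals with supremum $\lambda(u)$, all larger than $\cf\lambda(q)$ for every $q$ with $b(q)=u$. For each inner vertex $u$ let
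$$
W_u=\prod_{q\,:\,b(q)=u}\cf\lambda(q),
$$
ordered coordinatewise. The empty product has one element.

We now unfold $\Delta$ into a forest $F_\Delta$, in which every node has a vertex of $\Delta$ as its \emph{sort}. There is one root for each root of $\Delta$. A node $x$ of inner sort $u$ has the sign of $u$. Its children are indexed by the triples
$$
(\alpha,w,v),\qquad \alpha<\kappa(x),\quad w\in W_u,\quad v\text{ a child of }u,
$$
and the child $(\alpha,w,v)$ has sort $v$. If $u$ is fixed then $\kappa(x)=\lambda(u)$. If $u$ is growing and the path to $x$ leaves the node of sort $b(u)$ through the child $(\alpha',w',v')$, then $\kappa(x)=\kappa^u_{w'(u)}$.

Well-order the children of $x$ in type $\kappa(x)$, in a way that depends only on $u$ and $\kappa(x)$. If $u$ is growing we require that the triples be compared by $\alpha$ first. This is possible because there are fewer than $\kappa(x)$ pairs $(w,v)$. Reverse these orders at the nodes of sign $-$, and let $\|\Delta\|$ be the set of leaves of $F_\Delta$ ordered lexicographically. The subtree at $(\alpha,w,v)$ does not depend on $\alpha$, so $\|\Delta\|\equiv\|F_\Delta\|$.

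If the path to a node $z$ leaves a node of sort $u$ through the child $(\alpha,w,v)$, we call $\alpha$ a \emph{$\lambda(u)$-coordinate} of $z$, and each $w(q)$ a \emph{$\cf\lambda(q)$-coordinate} of $z$. Let $P(u)$ be the set of inner descendants $p$ of $u$ such that $p$ is fixed or $b(p)$ is a proper ancestor of $u$. If $x$ has sort $u$ and $p\in P(u)$, then all descendants of $x$ of sort $p$ have the same size, which we denote by $a_x(p)$.

A set $G$ of nodes is \emph{cofinal} if it contains the roots, is closed under ancestors, and has the following property: for every $x\in G$ of inner sort $u$ and every child $v$ of $u$, the pairs $(\alpha,w)$ for which the child $(\alpha,w,v)$ of $x$ lies in $G$ form a cofinal subset of $\kappa(x)\times W_u$.

\begin{LEM}\label{lem.copy}
The leaves in a set $G\subseteq F_\Delta$ contain a copy of $\|\Delta\|$ in each of the following cases:

$(a)$ $G$ is cofinal;

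$(b)$ sets $H_\lambda\subseteq\lambda$ with $|H_\lambda|=\lambda$ are given for $\lambda\in\Lambda(\Delta)$, and $G$ consists of the nodes whose $\lambda$-coordinates lie in $H_\lambda$ for all $\lambda\in\Lambda(\Delta)$.
\end{LEM}
\begin{proof}
Put $H_1=\{0\}$, and in case $(a)$ put $H_\lambda=\lambda$. For $x\in F_\Delta$ and $y\in G$ of the same sort $u$, say that $y$ \emph{dominates} $x$ if
$$
a_x(p)\le|H_{\lambda(p)}\cap a_y(p)|\quad\text{for all }p\in P(u).
$$
Each root dominates itself. It therefore suffices to show that if $y$ dominates $x$, then there is a strictly increasing map which takes every child of $x$ to a child of $y$ in $G$ that dominates it.

Let $x'$ be a child of $x$ of sort $v$. For growing $p$, the cardinals $|H_{\lambda(p)}\cap\kappa^p_\xi|$ eventually exceed any given cardinal below $\lambda(p)$. So there is a $w_0\in W_u$ such that every child $(\alpha,w,v)$ of $y$ in $G$ with $w\ge w_0$ dominates $x'$. In case $(a)$, and in case $(b)$ when $u$ is fixed, there are $\kappa(y)$ such children. As $\kappa(x)\le\kappa(y)$, the map can be defined by recursion. In case $(b)$ with $u$ growing there is such a child for every $\alpha\in H_{\lambda(u)}\cap\kappa(y)$. This set has at least $\kappa(x)$ elements and the children are compared by $\alpha$ first, so the map exists again.
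\end{proof}

The rest of the section is devoted to the following normal form. Finite invariants of a different kind, which classify all scattered chains up to $\equiv$, were found by Montalb\'an \cite{Montalban}.

\begin{THM}\label{thm.normal}
For every nonempty scattered chain $S$ of finite rank there is a diagram $\Delta$ such that $S\equiv\|\Delta\|$ and every member of $\Lambda(\Delta)$ is essential in $S$.
\end{THM}

Fix an $h$ such that $S\equiv\|F\|$ for some $h$-forest $F$. We shall obtain $\Delta$ as a simplest finite system of upper bounds satisfied by such a forest.

A \emph{scheme} $\Sigma$ is a finite sequence of finite rooted trees whose vertices have depth at most $h$. Vertices of depth less than $h$ are called inner, whether or not they have children. Each inner vertex $u$ has a sign, a nonzero cardinal $\mu(u)$ called its \emph{bound}, and an integer $s(u)$ with $0\le s(u)\le\depth(u)$ called its \emph{scope}. An $h$-forest \emph{fits} $\Sigma$ if it has as many trees as $\Sigma$ and its nodes are assigned sorts in $\Sigma$ so that:
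\begin{itemize}
\item the $i$th root goes to the $i$th root, children go to children, and signs are preserved;
\item for every inner vertex $p$ and every node $y$ of depth $s(p)$,
$$
\sup\{\kappa(x):x\text{ is a descendant of }y\text{ of sort }p\}<\mu(p).
$$
\end{itemize}
Every $h$-forest fits some scheme: let the sort of a node record its tree, its depth and the signs of its ancestors, and take large bounds.

The \emph{complexity} of a vertex of depth $h$ is $0$. The complexity of an inner vertex $u$ is $(\mu(u),s(u),M)$, where $M$ is the multiset of complexities of its children. Triples are compared lexicographically. Finite multisets are compared by the multiplicity of the largest element at which they differ, as in \cite{DM}. By downward induction, the possible complexities at each depth are well-ordered. The complexity of a scheme is the multiset of complexities of its roots. It decreases if we delete a vertex together with its descendants, lower a bound, or lower a scope.

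Among all pairs $(F,\Sigma)$ such that $\|F\|\equiv S$ and $F$ fits $\Sigma$, fix one in which $\Sigma$ has the least complexity. Then every vertex is the sort of some node. Hence every inner vertex has a child, and all bounds are at least $2$.

For a vertex $u$ of $\Sigma$ let $P(u)$ be the set of inner descendants $p$ of $u$ with $s(p)\le\depth(u)$. A \emph{budget at $u$} assigns to each $p\in P(u)$ a cardinal $a(p)$ with $1\le a(p)<\mu(p)$. A budget at a child $v$ of $u$ \emph{extends} $a$ if the two agree on $P(u)\cap P(v)$. Leaves are \emph{$a$-full} for the empty budget $a$. An inner node $x$ of sort $u$ is \emph{$a$-full} if
\begin{itemize}
\item $\kappa(x)\ge a(u)$, and
\item for every child $v$ of $u$ and every budget $a'$ at $v$ extending $a$, the node $x$ has an $a'$-full child of sort $v$.
\end{itemize}

\begin{LEM}\label{lem.full}
Every root of $F$ is $a$-full for every budget $a$ at its sort.
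\end{LEM}
\begin{proof}
Suppose that the root $x_0$, of sort $u_0$, is not $a_0$-full. For each descendant $u$ of $u_0$ we define a finite set $R(u)$ of modified versions of the subtree of $\Sigma$ at $u$. If $u$ has depth $h$ then $R(u)=\varnothing$. Otherwise $R(u)$ consists of the following trees:
\begin{itemize}
\item The tree $u^0$, in which only the label of $u$ is changed. If $s(u)>0$, the scope is lowered by $1$. If $s(u)=0$, the bound becomes $a_0(u)$ and the scope becomes $\depth(u)$.
\item For each child $v$ of $u$, the tree $u^v$, in which the subtree at $v$ is removed and all members of $R(v)$ are attached to $u$ instead.
\end{itemize}
By induction, the root of every member of $R(u)$ has smaller complexity than $u$. We reach a contradiction by showing that $F$ still fits after the tree at $u_0$ is replaced with a suitable member of $R(u_0)$.

We assign new sorts starting from $x_0$ and $a_0$. Suppose that a node $x$ of old sort $u$ has been handed a budget $a$ for which it is not full. If $\kappa(x)<a(u)$, send $x$ to the root of $u^0$ and let its proper descendants keep their sorts in $u^0$. Otherwise choose a child $v$ of $u$ and a budget $a'$ extending $a$ such that no child of $x$ of sort $v$ is $a'$-full. Send $x$ to the root of $u^v$, hand $a'$ to all children of $x$ of sort $v$, and continue with them. (If $v$ has depth $h$ there are no such children.) The other children of $x$ and their descendants keep their sorts in $u^v$.

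Only the changed labels have to be checked. A node $x$ sent to the root of a copy of $p^0$ satisfies $\kappa(x)<a(p)$, where $a$ is the budget handed to $x$. If $s(p)=0$ then $a(p)=a_0(p)$, so the new bound is respected. If $s(p)>0$ then the value $a(p)<\mu(p)$ was chosen at the ancestor of $x$ of depth $s(p)-1$, and depends only on that ancestor. So the lowered scope is respected.
\end{proof}

We now turn $\Sigma$ into a diagram $\Delta$ with the same trees and signs. Let $p$ be an inner vertex.

Suppose that $s(p)=0$, and let $\lambda(p)<\mu(p)$ be the supremum of the sizes of the nodes of sort $p$. By Lemma~\ref{lem.full}, for every cardinal $\nu<\mu(p)$ some node of sort $p$ has size at least $\nu$. Hence $\lambda(p)$ is the largest cardinal below $\mu(p)$ and is the size of a node, so it is $1$ or infinite regular. If $\lambda(p)=1$ then $p$ has only one child, because a full node of sort $p$ has children of all available sorts. We declare $p$ fixed.

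Suppose that $s(p)>0$. Put $\lambda(p)=\mu(p)$, and let $b(p)$ be the ancestor of $p$ of depth $s(p)-1$. The scope of $p$ cannot be lowered, so there is a node $y$ of sort $b(p)$ such that the sizes of its descendants of sort $p$ have supremum $\mu(p)$. This supremum is not attained, so $\mu(p)$ is an uncountable limit cardinal. For each child of $y$ the corresponding supremum is smaller than $\mu(p)$, whence
$$
\cf\lambda(p)\le\kappa(y)<\mu(b(p)).
$$
This gives the inequality required of a binder, and we declare $p$ growing.

Note that the two definitions of $P(u)$ agree, and that $F_\Delta$ fits $\Sigma$.

\begin{LEM}\label{lem.equi}
$S\equiv\|\Delta\|$.
\end{LEM}
\begin{proof}
Say that a node $x$ of sort $u$ is \emph{within} a budget $a$ if, for all $p\in P(u)$, its descendants of sort $p$ have size at most $a(p)$. Let $x$ and $y$ be nodes of the same sort in two forests that fit $\Sigma$. We claim that if $x$ is within $a$ and $y$ is $a$-full, then $\|x\|\hookrightarrow\|y\|$. Indeed, $\kappa(x)\le\kappa(y)$. Each child $x'$ of $x$ is within some budget $a'$ extending $a$, by the definition of fitting, and $y$ has an $a'$-full child of the same sort as $x'$. The claim follows by induction and $(*)$.

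A node $x$ of $F_\Delta$ is $a$-full for every budget $a\le a_x$. This also follows by induction, by taking children with $w$ large enough. At a root $u$ of $\Sigma$ the set $P(u)$ consists of fixed vertices, and $p\mapsto\lambda(p)$ is the largest budget. The corresponding roots of $F$ and $F_\Delta$ are both within this budget and both full for it. Therefore $\|F\|\equiv\|F_\Delta\|$.
\end{proof}

\begin{LEM}\label{lem.rigid}
Every member of $\Lambda(\Delta)$ is essential in $\|\Delta\|$.
\end{LEM}
\begin{proof}
Call an inner vertex $u$, and the nodes of $F_\Delta$ of sort $u$, \emph{large} if $\lambda(u)$ is infinite. For a large vertex $p$ and a leaf $z$, let $f_p(z)$ be the triple through which the path to $z$ leaves a node of sort $p$, or a dummy value if there is no such node. The map $f_p$ has $\lambda(p)$ values. Let $e:\|\Delta\|\hookrightarrow\|\Delta\|$ be an embedding. By Lemma~\ref{lem.ess}$(a)$ it suffices to show that $f_p$ takes $\lambda(p)$ values on the image of $e$.

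\medskip
Step 1: $e$ induces a map on large nodes.

Let $x$ be a large node. By symmetry we may assume that its sign is $+$. For $\gamma<\kappa(x)$ let $X_\gamma$ be the set of leaves which descend from the children of $x$ in positions $\gamma$ and later. There are finitely many trees and their height is finite. So from some $\gamma_0$ on, the sets $e(X_\gamma)$ lie in one tree and have the same meet $x^*$.

Let $Y$ be the set of children of $x^*$ which have a descendant in $e(X_{\gamma_0})$. Then $Y$ has no last element in the order inherited from the chain, since such an element would be a common ancestor of some $e(X_\gamma)$. In particular $x^*$ is large. Moreover, given a bounded set of children of $x$ beyond $\gamma_0$, the images of their leaves pass through a bounded part of $Y$. The images of the leaves of all sufficiently late children of $x$ pass through later members of $Y$.

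Now go through the $\kappa(x)$ triples $(\alpha,w,v)$, and for each one select a sufficiently late child $(\alpha',w,v)$ of $x$ with $\alpha'\ge\alpha$. By regularity we can arrange that
\begin{equation}\label{eq.meet}
\begin{gathered}
\text{if leaves $z,z'$ descend from different selected children of $x$,}\\
\text{then the meet of $e(z)$ and $e(z')$ is $x^*$.}
\end{gathered}
\end{equation}
Keeping only the selected children at all large nodes gives a cofinal set.

We thin it out to a cofinal set $G$ on which the sort of $x^*$ depends only on the sort $u$ of $x$. Denote that sort by $g(u)$. The thinning proceeds from the leaves. Once it is done above each child of a node, the children of a given sort fall into finitely many classes according to the function obtained above them. A directed set is not a finite union of non-cofinal subsets, so we may keep one class of each sort.

\medskip
Step 2: $g$ permutes the large vertices.

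Let $F'$ be the forest of all ancestors of the leaves $e(z)$, $z\in G$, with the signs, sizes and sorts of $F_\Delta$. By Lemma~\ref{lem.copy}$(a)$ its leaves contain a copy of $S$, so $\|F'\|\equiv S$ by $(*)$. By the minimality of $\Sigma$, the forest $F'$ meets every tree of $F_\Delta$. By \eqref{eq.meet}, the leaves of each tree of $G$ are mapped into a single tree. Hence different trees are mapped into different trees. Applying \eqref{eq.meet} again, we see that every node with two or more children in $F'$ is of the form $x^*$ with $x\in G$.

Suppose that a large vertex $p$ is not in the range of $g$. Then all nodes of sort $p$ have exactly one child in $F'$. Change their sizes to $1$. By $(*)$ the new forest still encodes a chain biembeddable with $S$. It fits the scheme obtained from $\Sigma$ by lowering $\mu(p)$ to $2$, which contradicts minimality. So $g$ maps the finite set of large vertices onto itself.

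\medskip
Step 3: counting children.

Let $\nu(p)$ be the supremum of the numbers of children in $F'$ of the nodes of sort $p$. A large node $x\in G$ has $\kappa(x)$ children in $G$, so by \eqref{eq.meet} the node $x^*$ has at least $\kappa(x)$ children in $F'$. Since $G$ is cofinal, the sizes of its nodes of sort $u$ have supremum $\lambda(u)$. Thus
$$
\lambda(u)\le\nu(g(u))\le\lambda(g(u)).
$$
As $g$ is a permutation of a finite set, equality holds throughout. So $\nu(p)=\lambda(p)$ for every large $p$, and $f_p$ takes $\lambda(p)$ values on the image of $e$.
\end{proof}

Lemmas~\ref{lem.equi} and~\ref{lem.rigid} prove Theorem~\ref{thm.normal}.

\section{Scattered chains of finite rank}\label{sec.finite}

Say that a finite set $\Lambda$ of infinite cardinals has the \emph{$\theta$-product property} if for every $N\in\NN$ there is a $D\in\NN$ such that every coloring of $\prod_{\lambda\in\Lambda}\lambda^N$ with fewer than $\theta$ colors takes at most $D$ values on some product $\prod_{\lambda\in\Lambda}H_\lambda^N$ with $H_\lambda\subseteq\lambda$ and $|H_\lambda|=\lambda$. Here the powers are sets of $N$-tuples.

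\begin{LEM}\label{lem.transfer}
If $\Lambda(\Delta)$ has the $\theta$-product property then $\spec_\theta(\|\Delta\|)$ is finite.
\end{LEM}
\begin{proof}
Let $K$ be the set of leaves of $\Delta$. A point of $\|\Delta\|$ is determined by its sort and the list of its coordinates. Let $M\in\NN$ bound the length of these lists. Then every pair in $K^n\times\prod_{\lambda\in\Lambda(\Delta)}\lambda^{nM}$ codes at most one $n$-tuple of points, unused entries being ignored.

Let $\chi$ color the $n$-element subsets of $\|\Delta\|$ with fewer than $\theta$ colors. Color $y\in\prod_\lambda\lambda^{nM}$ by the function which takes $k\in K^n$ to the $\chi$-color of the set coded by $(k,y)$, or to a dummy value if $(k,y)$ does not code $n$ distinct points. This uses fewer than $\theta$ colors. Take $D$ for $N=nM$, and sets $H_\lambda$ for this coloring. Then $\chi$ takes at most $D|K|^n$ values on the $n$-element sets of points whose coordinates lie in the sets $H_\lambda$. These points contain a copy of $\|\Delta\|$ by Lemma~\ref{lem.copy}$(b)$.
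\end{proof}

Singular cardinals are handled by the canonization lemma, which reduces a strong limit cardinal to its cofinality. A reduction of this kind for ordinal products appears in Baumgartner \cite{Baumgartner}.

\begin{THM}[Erd\H os, Hajnal, Rado \cite{EHR}; see also \cite{EHMR}]\label{thm.canon}
Let $\lambda$ be a singular strong limit cardinal, let $N\in\NN$, and let $\binom\lambda N$ be colored with fewer than $\lambda$ colors. There are infinite sets $B_\eta\subseteq\lambda$, $\eta<\cf\lambda$, each lying entirely below the later ones and with cardinalities increasing to $\lambda$, such that the color of an $N$-element set $X\subseteq\bigcup_\eta B_\eta$ depends only on $(|X\cap B_\eta|)_{\eta<\cf\lambda}$.
\end{THM}

The next lemma is a routine consequence.

\begin{LEM}\label{lem.product}
$(a)$ If $\spec_\theta(\kappa)$ is finite for an infinite cardinal $\kappa$, then $\{\kappa\}$ has the $\theta$-product property.

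$(b)$ Every finite set $\Lambda$ of $\theta$-admissible cardinals which is closed under taking cofinalities has the $\theta$-product property.
\end{LEM}
\begin{proof}
For a function $c$ on $N$-tuples of ordinals, let $\hat c$ be the function on $N$-element sets given by
$$
\hat c(\{x_0<\ldots<x_{N-1}\})=\big(c(x_{\pi(0)},\ldots,x_{\pi(N-1)})\big)_{\pi:N\to N}.
$$

$(a)$ If $\hat c$ takes at most $t$ values on an infinite set $H$, then $c$ takes at most $tN^N$ values on $H^N$.

$(b)$ We use induction on $|\Lambda|$, for all $N$ at once. The empty set is trivial. Let $\lambda=\max\Lambda$, $\Lambda'=\Lambda\setminus\{\lambda\}$ and $Q=\prod_{\nu\in\Lambda'}\nu^N$. Let $\chi$ color $Q\times\lambda^N$ with fewer than $\theta$ colors, and for $x\in\lambda^N$ put $c(x)=\chi(\cdot,x)$. Since $\lambda\ge\theta$ is a strong limit and $|Q|<\lambda$, both $c$ and $\hat c$ have fewer than $\lambda$ values. There are at most $N^N$ order patterns of $N$-tuples.

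Suppose that $\lambda$ is regular. Then it is weakly compact, so $\hat c$ is constant on a set $H_\lambda$ of cardinality $\lambda$. By adding larger elements to the range of a tuple we see that, for $x\in H_\lambda^N$, the function $c(x)$ depends only on the order pattern of $x$. Color $y\in Q$ by the list of the values $\chi(y,x)$, one for each pattern, and apply the induction hypothesis.

Suppose that $\lambda$ is singular, and let $\kappa=\cf\lambda\in\Lambda'$. Apply Theorem~\ref{thm.canon} to $\hat c$. For a tuple $x$ from $\bigcup_\eta B_\eta$, let $\eta(x)\in\kappa^N$ list the indices of the sets containing its entries. By adding elements of a later $B_\eta$ to the range of $x$ we see that $c(x)$ depends only on $\eta(x)$ and the order pattern of $x$. Color $(y,\bar\eta)\in Q\times\kappa^N$ by the list of the values $\chi(y,x)$ with $\eta(x)=\bar\eta$, one for each pattern, using a dummy value for patterns that do not occur. The induction hypothesis for $2N$ gives sets $H_\nu$, $\nu\in\Lambda'$. Put $H_\lambda=\bigcup_{\eta\in H_\kappa}B_\eta$, which has cardinality $\lambda$.

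In both cases the bound given by the induction hypothesis is multiplied by at most $N^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
Suppose that $\spec_\kappa(S)$ is finite. As $\kappa$ is essential, $\spec_\kappa(\kappa)$ is finite by Lemma~\ref{lem.ess}$(b)$. Every essential $\lambda$ satisfies $\kappa\le\cf\lambda\le\lambda\le|S|$ by Lemma~\ref{lem.ess}$(c)$, so $\lambda=\kappa$. The rank of $S$ is finite by Lemma~\ref{lem.omega} if $\kappa>\omega$, and by Theorem~\ref{thm.countable} if $\kappa=\omega$.

Conversely, under the three conditions Theorem~\ref{thm.normal} gives a diagram with $S\equiv\|\Delta\|$ and $\Lambda(\Delta)=\{\kappa\}$. Now apply Lemmas~\ref{lem.product}$(a)$ and~\ref{lem.transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
$(a)\Rightarrow(b)$. If $\theta>\omega$ then $\omega$ is not $\theta$-admissible, hence not essential, and $S$ is scattered of finite rank by Lemma~\ref{lem.omega}. For $\theta=\omega$ this is assumed. Now apply Theorem~\ref{thm.normal}.

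$(b)\Rightarrow(c)$ follows from Lemmas~\ref{lem.product}$(b)$ and~\ref{lem.transfer}, and $(c)\Rightarrow(d)$ is trivial.

$(d)\Rightarrow(a)$. Let $\lambda$ be essential. By Lemma~\ref{lem.ess} we have $\cf\lambda\ge\theta$ and $T(2,\lambda)\le T_\theta(2,\lambda)<\infty$. So $\lambda$ is $\theta$-admissible by (H).
\end{proof}

\section{Scattered chains of infinite rank}\label{sec.infinite}

By Lemmas~\ref{lem.ess} and~\ref{lem.omega}, a scattered chain $S$ of infinite rank has $T_\theta(n,S)=\infty$ for all $n$ and all uncountable $\theta$. In this section we consider finite colorings and prove Theorem~\ref{thm.C}.

For finite sequences of ordinals $s$ and $t$, let $|s|$ be the length of $s$ and let $s\wedge t$ be their longest common initial segment. Put $s<t$ if $s$ is a proper initial segment of $t$, or if they first differ at position $m$ and $s(m)<t(m)$ for even $m$, $s(m)>t(m)$ for odd $m$. Positions are counted from $0$. The extensions of a given sequence form an interval in this order. Let $\ds(\alpha)$ be the chain of all strictly decreasing sequences of ordinals below $\alpha$. These chains are scattered, and every scattered chain embeds into one of them \cite{GS}.

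A \emph{tree embedding} is a map which preserves $<$, lengths and initial segments. Two finite sets of sequences are \emph{similar} if there is an increasing bijection between them which preserves all the numbers $|s|$ and $|s\wedge t|$. We use the following result, whose case $n=1$ is due to Komj\'ath and Shelah \cite{KS}.

\begin{THM}[Gruenhut, Shelah \cite{GS}]\label{thm.GS}
For every ordinal $\alpha$, cardinal $\mu$ and $n\in\NN$ there is an ordinal $\beta$ with the following property. If the subsets of $\ds(\beta)$ with at most $n$ elements are colored with $\mu$ colors, then there is a tree embedding $\ds(\alpha)\to\ds(\beta)$ on whose image similar sets have the same color.
\end{THM}

\begin{LEM}\label{lem.KB}
Let $R$ be a set of finite sequences of ordinals which is closed under initial segments and has no infinite branch. Then there is a tree embedding $R\to\ds(\beta)$ for some $\beta$ with $|\beta|=|R|$.
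\end{LEM}
\begin{proof}
In the Kleene--Brouwer order, $s$ precedes $t$ if $s$ properly extends $t$ or is smaller at the first difference. It well-orders $R$. Map $s$ to the sequence of positions, in this well-order, of its nonempty initial segments.
\end{proof}

Let $\alpha_0$ be any uncountable cardinal. Choose cardinals $\alpha_0<\alpha_1<\ldots$ so that $\beta=\alpha_{i+1}$ satisfies Theorem~\ref{thm.GS} for $\alpha=\alpha_i$, $\mu=2^{\alpha_i}$ and every $n$. Put $D_i=\ds(\alpha_i)$ and
$$
U=\sum_{i\in\omega}D_i.
$$
We call the summands \emph{blocks}. The chain $U$ is scattered, and any given scattered chain embeds into it if $\alpha_0$ is large enough.

The rank of $U$ is infinite. Indeed, the lexicographic power $\ZZ^m$ embeds into the chain of all sequences of natural numbers of length $2m$, and hence into $U$ by Lemma~\ref{lem.KB}. On the other hand, if $\ZZ^{m+1}$ embeds into a sum indexed by an ordinal or its reverse, then $\ZZ^m$ embeds into a summand. So $\ZZ^{h+2}$ does not embed into $\|F\|$ for any $h$-forest $F$.

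Let $X\subseteq U$ be finite. For each block that $X$ meets, consider the index of the block, the \emph{lengths} $|s|$ of the elements of $X$ in it, and the \emph{meet lengths} $|s\wedge t|$ of distinct such elements. These are the \emph{numbers} of $X$. The \emph{type} of $X$ records, in terms of the increasing enumeration of $X$, all equalities and inequalities between its numbers, and the parities of the meet lengths. Call $X$ \emph{separated} if:
\begin{itemize}
\item[(S1)] no meet length is equal to a length;
\item[(S2)] numbers which come from different blocks are different;
\item[(S3)] the lengths and meet lengths in a block are larger than its index.
\end{itemize}
Let $t_n$ be the number of types of separated $n$-element sets. It is finite, and by Lemma~\ref{lem.KB} it does not depend on the cardinals $\alpha_i$. Clearly $t_1=1$. Two points in one block have $2\cdot3$ types and two points in different blocks have $3$, so $t_2=9$. Counting triples in one, two and three blocks gives $t_3=154+80+15=249$.

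\begin{LEM}\label{lem.upper}
$T(n,U)\le t_n$.
\end{LEM}
\begin{proof}
Let $\chi$ be a finite coloring of $\binom Un$. A \emph{block embedding} is a map $U\to U$ made of tree embeddings $D_i\to D_{j(i)}$ with $j(0)<j(1)<\ldots$. Call $\chi$ \emph{$r$-uniform} if $\chi(X)$ does not change when the parts of $X$ in the last $r$ blocks that it meets are replaced by similar subsets of the same blocks. Every coloring is $0$-uniform, and composition with a block embedding preserves $r$-uniformity.

Suppose that $\chi$ is $r$-uniform. We construct a block embedding $e$ such that $\chi\circ e$ is $(r+1)$-uniform. Assume that $e$ is defined on the blocks before $D_i$, and take $j(i)$ larger than $i$ and than the earlier values of $j$. Color each $Y\subseteq D_{j(i)}$ with $|Y|\le n$ by the function
$$
(Z,W)\mapsto\chi(e(Z)\cup Y\cup W).
$$
Here $Z$ lies in the blocks before $D_i$, the set $W$ lies in at most $r$ blocks after $D_{j(i)}$, and $|Z|+|Y|+|W|=n$. The value depends on $W$ only through the blocks it meets and the similarity classes of its parts. So there are at most $2^{|D_i|}$ colors, and Theorem~\ref{thm.GS} provides the required tree embedding $D_i\to D_{j(i)}$.

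After $n$ such steps we may assume that $\chi(X)$ is determined by the type of $X$ and the set of its numbers. For a type with $m$ distinct numbers, color a set $\{h_1<\ldots<h_m\}$ of even natural numbers by $\chi(X)$, where $X$ has this type and its $q$th smallest number is $h_q+1$ if the type declares it an odd meet length, and $h_q$ otherwise. Use a dummy color if there is no such $X$. By Ramsey's theorem some infinite set $H$ of even numbers is homogeneous for these finitely many colorings.

Choose pairwise disjoint infinite subsets $J$ and $L^i_0,L^i_1,L^i_2$ $(i\in\omega)$ of $H$, and an increasing sequence of indices $k(i)\in J$ with $k(i)>i$. For each $i$ choose $p_0<p_1<\ldots$ above $k(i)$ so that
$$
p_{2m}\in L^i_0,\qquad p_{2m+1}\in L^i_0\text{ for even }m,\qquad p_{2m+1}-1\in L^i_1\text{ for odd }m.
$$
For $s\in D_i$ define a sequence $s^\#$ as follows. Its length is the least element of $L^i_2$ above $p_{2|s|}$. For $m<|s|$ it has $1$ at position $p_{2m}$ and $s(m)$ at position $p_{2m+1}$. All its other entries are $0$.

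The map $s\mapsto s^\#$ is increasing by the choice of parities. The initial segments of the sequences $s^\#$ form a tree without infinite branches. Indeed, a branch with $0$ at some position $p_{2m}$ is finite, and any other infinite branch would yield an infinite decreasing sequence of ordinals. Embed this tree into $D_{k(i)}$ by Lemma~\ref{lem.KB}.

Doing this for all $i$ we obtain a copy of $U$. Its lengths in $D_{k(i)}$ lie in $L^i_2$ and its meet lengths there are among the $p_m$. Hence all its finite subsets are separated, and by the choice of $H$ its $n$-element subsets of the same type have the same color.
\end{proof}

\begin{LEM}\label{lem.lower}
Every copy of $U$ in $U$ contains sets of all separated types. Consequently, $T(n,U)\ge t_n$.
\end{LEM}
\begin{proof}
Let $e:U\hookrightarrow U$ and $i\in\omega$. Color the subsets of $D_{i+1}$ with at most two elements by the lists of numbers of their images under $e$. Theorem~\ref{thm.GS} yields an embedding $f_i:D_i\hookrightarrow e(U)$ under which the numbers of the image of a singleton or a pair depend only on its similarity class.

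For all $a,b\ge1$ there are $s<t<s'$ in $D_i$ with $|s|=|s'|=a$ and $|t|=b$. So $f_i$ maps all nonempty sequences into one block. By cardinality, the index of this block is at least $i$.

Fix $m$, and an $r\in D_i$ of length $m$ whose entries are infinite. Given $a,b,a',b'>m$, take extensions $s<s'<t'<t$ of $r$, of lengths $a,a',b',b$ respectively, which pairwise differ at position $m$. The extensions of $f_i(s)\wedge f_i(t)$ form an interval, so
$$
|f_i(s)\wedge f_i(t)|\le|f_i(s')\wedge f_i(t')|.
$$
The roles of $(a,b)$ and $(a',b')$ can be exchanged. Hence all pairs which first differ at position $m$ have images with the same meet length $d_i(m)$. The same inequality, with $s'$ and $t'$ first differing at position $m+1$, gives $d_i(m)\le d_i(m+1)$.

The sequences $r^\frown k$, $k\in\omega$, form a chain of type $\omega$ for even $m$ and of type $\omega^*$ for odd $m$. Their images, with at most one exception, pairwise first differ at position $d_i(m)$. So $d_i(m)$ has the parity of $m$, and therefore $d_i$ is strictly increasing. The common length $\ell_i(m)$ of the images of the sequences of length $m\ge1$ is at least $d_i(m-1)$. Thus both $d_i$ and $\ell_i$ tend to infinity.

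Let $X$ be separated. Go through its numbers in increasing order and give each a new value larger than all previous new values, as follows. For the index of a block, choose a large $i$ and take the index of the block into which $f_i$ maps. By (S3) this happens before we reach any other number $v$ from the same block. For such a $v$ choose a large $m_v$ of the same parity as $v$, so that $m_v-v$ is positive and increases with $v$. The new value of $v$ is $d_i(m_v)$ if $v$ is a meet length, and $\ell_i(m_v)$ if it is a length. By (S1) and (S2) these instructions do not conflict.

Consider the part of $X$ in one block. By inserting zeros at common positions we can change each of its lengths and meet lengths $v$ to $m_v$, without changing the order. By Lemma~\ref{lem.KB} the resulting set is similar to a subset of $D_i$. Apply $f_i$ to this subset. The union of the images, over all blocks, is a subset of $e(U)$ of the same type as $X$.

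For the last statement, color separated sets by their types and the other sets arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.C}]
The first statement follows from Lemmas~\ref{lem.upper} and~\ref{lem.lower}. For the second, let $D_i$ consist instead of the sequences of length at most $i+1$ in $\ds(\beth_{i+1})$. The chain $U=\sum_{i\in\omega}D_i$ is scattered and has cardinality $\beth_\omega$. It embeds every $\ZZ^m$, so its rank is infinite.

Fix $i$ and $n$, and let the subsets of $D_j$ with at most $n$ elements be colored with $2^{|D_i|}$ colors. Color each set of $n(i+1)$ ordinals below $\beth_{j+1}$ by the list of colors of all sets of at most $n$ decreasing sequences of length at most $i+1$ formed from it. For all sufficiently large $j$ the Erd\H os--Rado theorem, $\beth_r(\mu)^+\to(\mu^+)^{r+1}_\mu$ (see \cite{EHMR}), gives a homogeneous set of type $|D_i|^+$. Embed $D_i$ as in Lemma~\ref{lem.KB}, taking the entries from this set. Similar subsets of $D_i$ then have images whose entries have the same order pattern, so the images have the same color.

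This replaces Theorem~\ref{thm.GS} in the proof of Lemma~\ref{lem.upper}. In the last part of that proof, choose the numbers $p_m$ first. The tree generated by the sequences $s^\#$ now has finite height, so it embeds into $D_{k(i)}$ for a sufficiently large $k(i)\in J$. Condition (S3) is lost, but in the resulting copy the color of a set is still determined by its type. There are finitely many types of $n$-element sets, so $T(n,U)<\infty$.
\end{proof}

No scattered chain of infinite rank and cardinality below $\aleph_\omega$ has finite spectrum. This follows from Theorem~\ref{thm.countable}, Lemma~\ref{lem.ess}$(b)$ and the relations $\aleph_m\nrightarrow[\aleph_m]^2_{\aleph_m}$, $m\ge1$, of Todor\v cevi\'c \cite{Todorcevic}. Under GCH, therefore, the cardinality $\beth_\omega$ in Theorem~\ref{thm.C} is the least possible.

\paragraph{Open problem.}
For uncountable scattered chains, under (H), the only case that Theorem~\ref{thm.B} leaves undecided is that of finite colorings of chains of infinite rank. Theorem~\ref{thm.C} shows that finite spectra occur there, but we have no characterization of them, not even for ordinals. Does $T(2,S)<\infty$ imply that $\spec(S)$ is finite for every scattered chain $S$?

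\end{document}
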